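\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\EG}{EG}
\DeclareMathOperator{\SEG}{SEG}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\bk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
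\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathsf M}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\wW}{\widetilde W}

\title[Galois action on spurious components]{The absolute Galois group and spurious
components of Calabi--Yau quiver categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a quiver with nine vertices and a cubic potential such that
$\Gal(\Qbar/\Q)$ acts faithfully on the connected components of the exchange
graph, of the silting exchange graph and of the stability manifold of its
$3$-Calabi--Yau category. Every number field is the field of moduli of a
component. The components are built from plane trees, and they persist in
larger quivers and in their Verdier quotients. In each Calabi--Yau dimension
$N\geq4$ the same holds with a finite dimensional Jacobian algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
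\tableofcontents

\section{Introduction}

This paper is about the connected components of three spaces attached to a
quiver with potential: the exchange graph of hearts, the silting exchange graph,
and the manifold of Bridgeland stability conditions. We show that for one
explicit quiver these components see the whole absolute Galois group of $\Q$.
\par\medskip

Let $\Gamma$ be a Ginzburg dg algebra, let $I$ be a set of vertices of its
quiver, and put $e=\sum_{v\notin I}e_v$. The perfectly valued derived category
$\pvd\Gamma$ has a Verdier quotient $\pvd(e\Gamma e)$, in which the simple
objects indexed by $I$ become zero. For quivers coming from surfaces, Barbieri
and Qiu \cite{BQ} describe the part of the exchange graph of $\pvd(e\Gamma e)$
that is induced from the principal component for $\Gamma$. They leave open
whether there are further, \emph{spurious}, components. The question makes sense
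for every quiver with potential, and for $I=\emptyset$ it is the counterpart for
hearts of the connectedness problem for $\Stab(\pvd\Gamma)$.
\par\medskip

Our aim is to show how large the set of spurious components can be.
Section~\ref{sec_prelim} fixes the setting. In Section~\ref{sec_modules} we
construct the quiver and attach a spherical object to each Belyi polynomial. In
Section~\ref{sec_twists} we study the twists along these objects under Verdier
quotient, and in Section~\ref{sec_components} we use them to separate components.
The main results are summarized below.

\subsection*{Components from plane trees}

Put $G=\Gal(\Qbar/\Q)$. If the potential has rational coefficients and we work
over $\Qbar$, then $G$ acts on all three spaces. The \emph{field of moduli} of a
component is the fixed field of its stabilizer in $G$.

Let $\cB$ be the set of polynomials $f\in\Qbar[x]$ with $f(0)=0$ and $f(1)=1$
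whose critical values lie in $\{0,1\}$. Through $f\mapsto f^{-1}([0,1])$ they
correspond to bicoloured plane trees with one marked vertex of each colour.

Fix a Calabi--Yau dimension $N\geq3$. In Section~\ref{subsec_quiver} we define a
quiver with potential $(Q,W)$ that has $9$ vertices and $37$ arrows, and no loops
or $2$-cycles. The potential is cubic with coefficients $\pm1$. For $N=3$ the
quiver is ungraded, and in general $15$ of its arrows have degree $3-N$.

\begin{theorem}[Theorem~\ref{thm_main} and Corollary~\ref{cor_faithful}]\label{thm_intro1}
Let $\Gamma$ be the $N$-Calabi--Yau Ginzburg algebra of a quiver with potential
defined over $\Q$ that contains $(Q,W)$ as a full subquiver. Let $I$ be a
possibly empty set of vertices that are neither in $Q$ nor adjacent to $Q$. Let
$\sM$ be one of
\[
\EG(\pvd(e\Gamma e)),\qquad \SEG(\per(e\Gamma e)),\qquad \Stab(\pvd(e\Gamma e)).
\]
There is a $G$-equivariant map $\cB\to\pi_0(\sM)$ that is injective on the
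polynomials not in $\Q[x]$. In particular:
\begin{enumerate}
\item $G$ acts faithfully on $\pi_0(\sM)$;
\item every number field other than $\Q$ is the field of moduli of infinitely
many components of $\sM$.
\end{enumerate}
\end{theorem}

One may take $(Q,W)$ itself and $I=\emptyset$. For $N\geq4$ the algebra
$H^0\Gamma$ is then finite dimensional. For $N=3$ it is not
(Remark~\ref{rmk_jacobi}), and we do not claim that $W$ is non-degenerate. So the
theorem does not decide the question for Jacobi-finite quivers in dimension
three, and in particular not for the surfaces of \cite{BQ}.
\par\smallskip

Disconnected examples were known before. For stability manifolds they occur in
\cite{MP}, \cite{CHS} and \cite{BMQS}. Dugas \cite{Du} found disconnected silting
quivers by means of an automorphism that fixes the standard silting object and
moves a spherical object. Nordskova \cite{No} used automorphisms of the ground
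field in this way, to show that a sufficiently general quintic threefold has
infinitely many components of stability conditions; see also Ouchi and Yoshida
\cite{OY}. Our method of separating components comes from these papers. What is
new is a single category over $\Q$ in which the Galois action on components is
faithful and all number fields appear. The statement is modelled on the theorems
of Easton--Vakil \cite{EV} and Bauer--Catanese--Grunewald \cite{BCG} on moduli
spaces of surfaces.

\subsection*{Exceptional modules of a fixed algebra}

An exceptional module over the path algebra of an acyclic quiver is determined by
its dimension vector, so it is fixed by $G$. The main step towards
Theorem~\ref{thm_intro1} is that this fails as badly as possible in global
dimension two.

\begin{theorem}[Propositions~\ref{prop_hom} and \ref{prop_exceptional}]\label{thm_intro2}
There is a finite dimensional $\Q$-algebra $A$ of global dimension two, with nine
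simple modules, such that $A\otimes\Qbar$ has pairwise Hom-orthogonal exceptional
modules $E_f$, $f\in\cB$, with $\gamma E_f\cong E_{\gamma f}$ for all
$\gamma\in G$.
\end{theorem}

The ramification of a Belyi polynomial is unbounded, while the algebra has to be
fixed. We get round this by recording a polynomial with $r$ distinct roots as a
solution of a first order differential equation with $r$ singular points. Such an
equation is a representation of a fixed quiver, and the multiplicities of the
roots become its exponents. The Euler form of $E_f$ then equals $1$ by the
Riemann--Hurwitz formula.

\subsection*{Applications}

Each component of the exchange graph that is moved by $G$ is spurious, so
spurious components exist in abundance. The autoequivalences preserving the
principal component of the stability manifold form a subgroup of infinite index
(Corollary~\ref{cor_spurious}). Together with Orlov's realization theorem,
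Theorem~\ref{thm_intro2} gives a smooth projective variety over $\Q$ on which
every number field is the field of moduli of an exceptional object
(Corollary~\ref{cor_variety}).

\section*{List of notation}

\begin{itemize}
\item $\bk=\Qbar$ and $G=\Gal(\bk/\Q)$; the dual of a vector space $V$ is $V^*$
\item $\cB$: the normalized Belyi polynomials (Section~\ref{subsec_belyi})
\item $A$ and $(Q,W)$: the algebra and the quiver with potential of
Section~\ref{subsec_quiver}
\item $(\wQ,\wW)$: the ambient quiver with potential, with Ginzburg algebra $\Gamma$
\item $S_v$, $P_v$: the simple and the projective dg module at a vertex $v$
\item $\cV\subset\pvd\Gamma$: the thick subcategory generated by the $S_i$, $i\in I$
\item $E_f$, $\Tw_f$: the spherical object attached to $f\in\cB$, and its twist
\item $\sM$, $x_0$: one of the three spaces, and its base point
(Definition~\ref{def_M})
\end{itemize}

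\section{Preliminaries on categories and notation}\label{sec_prelim}

\subsection{Categories from quivers with potential}\label{subsec_ginzburg}

We work over $\bk=\Qbar$. Modules are viewed as representations, and paths are
composed like maps. Fix $N\geq3$. Let $\wQ$ be a finite quiver whose arrows have
degrees between $3-N$ and $0$. Let $\wW$ be a finite $\Q$-linear combination of
cycles of degree $3-N$ and of length at least three.

The complete Ginzburg dg algebra $\Gamma$ is generated by the arrows $\alpha$ of
$\wQ$, by opposite arrows $\alpha^\vee$ of degree $2-N-\deg\alpha$, and by a loop
$\ell_v$ of degree $1-N$ at each vertex. Up to the usual signs, its differential is
\[
d\alpha=0,\qquad d\alpha^\vee=\partial_\alpha\wW,\qquad
d\ell_v=e_v\sum\nolimits_\alpha[\alpha,\alpha^\vee]\,e_v .
\]
We call $H^0\Gamma$ the Jacobian algebra. We use the following standard facts;
see \cite[Section~2 and Appendix~A]{KY} for $N=3$, and \cite{Ke,VdB} for
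general $N$.

\begin{enumerate}
\item[(F1)] The category $\per\Gamma$ is Krull--Schmidt and contains the
triangulated category $\pvd\Gamma$ generated by the simples $S_v$. The standard
t-structure $(\cD^{\leq0},\cD^{\geq0})$ of the derived category restricts to a
bounded t-structure on $\pvd\Gamma$. Its heart $\cH_0$ consists of the finite
dimensional nilpotent $H^0\Gamma$-modules.
\item[(F2)] For $M\in\pvd\Gamma$ and $X\in\per\Gamma$ the space
$\bigoplus_j\Hom(X,M[j])$ is finite dimensional, and
$\Hom(M,X)\cong\Hom(X,M[N])^*$ naturally.
\item[(F3)] For $M,M'\in\cH_0$, the spaces $\Hom(M,M'[j])$ are the cohomology of
the following complex. It has a summand $\Hom_\bk(M_v,M'_v)$ in degree $0$ for
each vertex $v$, and a summand $\Hom_\bk(M_v,M'_w)$ in degree $1-\deg g$ for each
generator $g\colon v\to w$ of $\Gamma$. The differential is the commutator with
the arrows on the former summands, and the linearization of $d$ on the latter.
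\end{enumerate}

\subsection{Verdier quotients and exchange graphs}\label{subsec_quotients}

A heart is \emph{finite} if it has finite length and finitely many simple objects.
Its simples then form a basis of the Grothendieck group.

Let $I$ be a proper subset of the vertices, let $e=\sum_{v\notin I}e_v$, and let
$\cV$ be the thick subcategory generated by the $S_i$ with $i\in I$. Following
\cite{BQ} we write $\pvd(e\Gamma e)=\pvd\Gamma/\cV$. By
\cite[Proposition~2.20]{AGH} this category has a bounded t-structure with heart
$\overline\cH_0=\cH_0/(\cH_0\cap\cV)$. This is a finite heart, with simples $S_v$
for $v\notin I$. We identify $\per(e\Gamma e)$ with the thick subcategory of
$\per\Gamma$ generated by the $P_v$ with $v\notin I$.

\begin{definition}\label{def_M}
The letter $\sM$ stands for any one of the following, with base point $x_0$.
\begin{itemize}
\item The graph $\EG(\pvd(e\Gamma e))$. Its vertices are the finite hearts, its
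edges are the simple tilts between them, and $x_0=\overline\cH_0$.
\item The graph $\SEG(\per(e\Gamma e))$. Its vertices are the isomorphism classes
of basic silting objects, its edges are the mutations at one indecomposable
summand \cite{AI}, and $x_0=\bigoplus_{v\notin I}P_v$.
\item The manifold $\Stab(\pvd(e\Gamma e))$ of stability conditions \cite{Br} with
the support property. Here $x_0$ is any stability condition with heart
$\overline\cH_0$.
\end{itemize}
The component of $x_0$ is the \emph{principal} component. A component of
$\EG(\pvd(e\Gamma e))$ is \emph{spurious} if none of its vertices is the image of
a heart in the principal component of $\EG(\pvd\Gamma)$.
\end{definition}

\subsection{The Galois action}\label{subsec_galois}

Since $\wW$ has rational coefficients, each $\gamma\in G$ acts on $\Gamma$ through
the coefficients of paths. It induces exact, $\gamma$-semilinear autoequivalences
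of $\per\Gamma$ and $\pvd\Gamma$, which we also denote by $\gamma$. On a
representation given by matrices, it applies $\gamma$ to the entries.

These functors fix every $S_v$ and every $P_v$ up to isomorphism. Hence they act
on $\pvd(e\Gamma e)$ and $\per(e\Gamma e)$, and trivially on the Grothendieck
groups of both. So $G$ acts on $\sM$ and fixes $x_0$. On stability conditions the
action is $\gamma(Z,\mathcal P)=(Z,\gamma\mathcal P)$, as in \cite{So}. It is
isometric for the distance between slicings.

\section{Spherical objects from Belyi polynomials}\label{sec_modules}

\subsection{Belyi polynomials}\label{subsec_belyi}

Recall that $\cB$ consists of the $f\in\bk[x]$ with $f(0)=0$ and $f(1)=1$ such
that every root of $f'$ is a root of $f(f-1)$. Let $f\in\cB$ have degree $d$. The
$2d$ roots of $f(f-1)$, counted with multiplicity, account for all $d-1$ roots of
$f'$. Therefore
\begin{equation}\label{eq_RH}
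f(f-1)\text{ has exactly $d+1$ distinct roots.}
\end{equation}

We need the polynomial form of Belyi's lemma \cite{Be}: for each finite set
$S\subset\bk$ there is a non-constant $B\in\Q[x]$ that maps $S$, and all critical
points of $B$, into $\{0,1\}$. The next statement is a variant of Lenstra's
theorem that $G$ acts faithfully on plane trees \cite{Sch}.

\begin{lemma}\label{lem_fields}
Every number field $K\neq\Q$ is generated by the coefficients of $f$ for
infinitely many $f\in\cB$.
\end{lemma}

\begin{proof}
Write $K=\Q(\alpha)$ and apply Belyi's lemma to $S=\{0,\alpha\}$. After replacing
$B$ by $4B(1-B)$, we have $B(0)=B(\alpha)=0$ and $\deg B\geq2$, and the critical
values still lie in $\{0,1\}$. Let $\beta\in\Q$ be the mean of the roots of $B$,
counted with multiplicity. There are infinitely many rational $t\neq\beta$ with
$B(t)<1$ and $B(t)\neq0$, since all but finitely many small $t$ will do.

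For such a $t$, the middle one of the three numbers $0,1,B(t)$ is either $0$ or
$B(t)$. Choose a rational affine map $\ell$ taking these three numbers to
$\{0,\frac m{m+n},1\}$, with $m,n$ positive integers, and put
\[
\varphi(y)=\frac{(m+n)^{m+n}}{m^mn^n}\,y^m(1-y)^n,\qquad
B_1=\varphi\circ\ell\circ B .
\]
The critical values of $\varphi$ lie in $\{0,1\}$. It sends $0$ and $1$ to $0$,
and $\frac m{m+n}$ to $1$. So the critical values of $B_1$ lie in $\{0,1\}$, and
$\{B_1(t),B_1(\alpha)\}=\{0,1\}$. Replacing $B_1$ by $1-B_1$ if necessary, we get
\[
f(x)=B_1\bigl(t+(\alpha-t)x\bigr)\in\cB\cap K[x].
\]
As $B_1$ is a polynomial in $B$ and $\deg B\geq2$, the mean of its roots is again
$\beta$. The mean of the roots of $f$ is therefore $(\beta-t)/(\alpha-t)$. This
number generates $K$, lies in the field generated by the coefficients of $f$, and
determines $t$.
\end{proof}

\subsection{The quiver with potential}\label{subsec_quiver}

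Consider the quiver with the nine vertices $o,u_0,u_1,w_0^i,w_1^i$, where
$i=1,2,3$, and with the following $22$ arrows. The last column of the picture, and
the arrows ending in it, are repeated for each $i$.
\[
\xymatrix@C=2cm@R=1.3cm{
& u_0 \ar@<.5ex>[r]^{m_i^0}\ar@<-.5ex>[r]_{n_i^0}
      \ar@<-.5ex>[d]_{a}\ar@<.5ex>[d]^{b}
& w_0^i \ar@<-.5ex>[d]_{a_i}\ar@<.5ex>[d]^{b_i}\\
o \ar@<.5ex>[r]^{p_1}\ar@<-.5ex>[r]_{p_2}
& u_1 \ar@<.5ex>[r]^{m_i^1}\ar@<-.5ex>[r]_{n_i^1}
& w_1^i
}
\]
Put $p_3=p_1-p_2$ and $(c_1,c_2,c_3)=(0,1,0)$. For each $i$ we impose five
relations:
\begin{gather}
m_i^1a-a_im_i^0,\qquad m_i^1b-b_im_i^0,\label{rel_m}\\
n_i^1a-a_in_i^0,\qquad n_i^1b-b_in_i^0-(b_i-c_ia_i)m_i^0,\label{rel_n}\\
n_i^1p_i.\label{rel_p}
\end{gather}
Let $A$ be the quotient of the path algebra over $\Q$ by these $15$ relations.
They are linearly independent and there is no path of length three, so $A$ has
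global dimension two.

\begin{definition}
The quiver $Q$ consists of the $22$ arrows above, in degree $0$, together with an
arrow $\rho_r\colon w\to v$ of degree $3-N$ for each relation $r$ from $v$ to $w$.
The potential is $W=\sum_r\rho_r\,r$.
\end{definition}

This is the usual presentation of the Calabi--Yau completion of an algebra of
global dimension two \cite{Ke}. From now on $(\wQ,\wW)$ \emph{contains $(Q,W)$ as
a full subquiver}. This means that $Q$ is a full graded subquiver of $\wQ$, and
that deleting from $\wW$ the cycles not contained in $Q$ leaves $W$. Every
$A\otimes\bk$-module of finite dimension is an object of $\cH_0$, with all other
arrows acting by zero.

\begin{rmk}\label{rmk_jacobi}
Let $\wQ=Q$. For $N\geq4$ we have $H^0\Gamma=A\otimes\bk$. For $N=3$ the Jacobian
algebra is infinite dimensional. To see this, put $\bk$ at $u_0,u_1,w_0^1,w_1^1$
and zero elsewhere. Let $b,b_1,n_1^0,n_1^1$ and the arrow $\rho$ of the relation
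$m_1^1a-a_1m_1^0$ act by $1$, and let the other arrows act by $0$. All cyclic
derivatives of $W$ vanish on this representation, and the cycle $\rho\,n_1^1b$
acts by $1$. Since the derivatives are homogeneous, no power of this cycle is zero
in $H^0\Gamma$.
\end{rmk}

\subsection{The modules $E_f$}\label{subsec_modules}

Let $R_m\subset\bk[x]$ be the space of polynomials of degree at most $m$, so that
$R_m=0$ for $m<0$. For $m\geq1$ let $K(m)$ be the Kronecker module
$R_{m-1}\rightrightarrows R_m$, whose two maps are the inclusion and
multiplication by $x$. A morphism $K(m)\to K(n)$ is multiplication by the image of
$1$. Thus
\begin{equation}\label{eq_kronecker}
\Hom(K(m),K(n))=R_{n-m},\qquad \Ext^1(K(m),K(m))=0,
\end{equation}
where the second equality follows from the first and from
$m^2+(m+1)^2-2m(m+1)=1$.

Fix $f\in\cB$ of degree $d$, and put
\[
F_1=f,\qquad F_2=f-1,\qquad F_3=1,\qquad \vartheta_i=(x-c_i)\tfrac{d}{dx}.
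\]
Let $D_i$ be the monic polynomial having as simple roots the roots of $F_i$ other
than $c_i$, and let $r_i=\deg D_i$. Since $0$ is a root of $F_1$ and $1$ is a root
of $F_2$, equation~\eqref{eq_RH} gives
\begin{equation}\label{eq_r}
r_1+r_2+r_3=d-1 .
\end{equation}
The function $\vartheta_iF_i/F_i$ has a simple pole at each root of $D_i$ and no
other pole on $\mathbb P^1$. So
\begin{equation}\label{eq_log}
\frac{\vartheta_iF_i}{F_i}=\frac{L_i}{D_i},\qquad L_i\in R_{r_i},\qquad
\gcd(L_i,D_i)=1 .
\end{equation}

\begin{definition}
The representation $E_f$ has $\bk$ at the vertex $o$, the module $K(d)$ on the
arrows $a,b$, and the module $K(d+r_i)$ on the arrows $a_i,b_i$. The arrows $p_1$
and $p_2$ send $1$ to $F_1$ and $F_2$. The arrows $m_i^0,m_i^1$ act as
multiplication by $D_i$, and $n_i^0,n_i^1$ act as the differential operator
$D_i\vartheta_i-L_i$.
\end{definition}

The relations \eqref{rel_m} are clear. The relations \eqref{rel_n} follow from the
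Leibniz rule $\vartheta_i(xg)=x\vartheta_ig+(x-c_i)g$, and \eqref{rel_p} is
\eqref{eq_log}. So $E_f$ is a module over $A\otimes\bk$. Writing its matrices in
the monomial bases shows that
\begin{equation}\label{eq_equiv}
\gamma E_f\cong E_{\gamma f}\qquad(\gamma\in G).
\end{equation}

\begin{prop}\label{prop_hom}
For $f,g\in\cB$, the space $\Hom(E_f,E_g)$ is $\bk$ if $f=g$, and zero otherwise.
\end{prop}

\begin{proof}
By \eqref{eq_kronecker}, a morphism is a scalar $\lambda$ at $o$, multiplication
by a polynomial $h$ at $u_0,u_1$, and multiplication by a polynomial $h_i$ at
$w_0^i,w_1^i$. The arrows $p_1,p_2$ give $hf=\lambda g$ and
$h(f-1)=\lambda(g-1)$. Hence $h=\lambda$ and $\lambda(f-g)=0$. The arrows $m_i^1$
give $h_iD_i^f=\lambda D_i^g$, where the superscript indicates the polynomial. If
$f\neq g$ then $\lambda=0$ and the morphism vanishes. If $f=g$ then $h_i=\lambda$
for all $i$.
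\end{proof}

The groups $\Ext^j_{A\otimes\bk}(E_f,E_f)$ are the cohomology of a complex
$C^0\to C^1\to C^2$. Its terms are sums of spaces of linear maps indexed by the
vertices, the $22$ arrows and the $15$ relations, respectively. A $1$-cocycle is a
first order variation of the arrows that satisfies the linearized relations, and a
coboundary is an infinitesimal change of bases.

\begin{prop}\label{prop_exceptional}
For every $f\in\cB$ we have $H^0(C^\bullet)=\bk$ and
$H^1(C^\bullet)=H^2(C^\bullet)=0$. In other words, $E_f$ is exceptional.
\end{prop}

\begin{proof}
The claim for $H^0$ is Proposition~\ref{prop_hom}. We show in three steps that
every $1$-cocycle is a coboundary, and then compute the Euler characteristic. A
dot denotes the variation of an arrow.
\par\smallskip

\emph{Step 1: the form of a cocycle.}
By \eqref{eq_kronecker} we may subtract a coboundary and assume that
$\dot a,\dot b,\dot a_i,\dot b_i$ all vanish. The relations \eqref{rel_m} then say
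that $(\dot m_i^0,\dot m_i^1)$ is a morphism $K(d)\to K(d+r_i)$. So it is
multiplication by some $\dot D_i\in R_{r_i}$.

The operator $\dot D_i\vartheta_i$ solves the linearization of \eqref{rel_n}. It
therefore differs from $(\dot n_i^0,\dot n_i^1)$ by a morphism of Kronecker
modules. Thus $\dot n_i^0$ and $\dot n_i^1$ act as
$\dot D_i\vartheta_i-\dot L_i$, with $\dot L_i\in R_{r_i}$.

Put $\dot F_i=\dot p_i(1)\in R_d$, so that $\dot F_3=\dot F_1-\dot F_2$. The
linearization of \eqref{rel_p} reads
\[
(\dot D_i\vartheta_i-\dot L_i)F_i+(D_i\vartheta_i-L_i)\dot F_i=0 .
\]
Dividing by $D_iF_i$ and using \eqref{eq_log}, we obtain
\begin{equation}\label{eq_var}
\vartheta_i\Bigl(\frac{\dot F_i}{F_i}\Bigr)
=\frac{D_i\dot L_i-L_i\dot D_i}{D_i^2}.
\end{equation}
The right hand side has at most double poles at the roots of $D_i$, and is regular
elsewhere on $\mathbb P^1$. In characteristic zero, $\vartheta_i$ preserves the
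order of a pole at $c_i$ or $\infty$, and raises the order of any other pole by
one. Hence
\begin{equation}\label{eq_poles}
\dot F_i/F_i\ \text{ has at most simple poles, all of them at roots of } D_i .
\end{equation}

\emph{Step 2: the polynomial does not move.}
As $D_3=F_3=1$, statement \eqref{eq_poles} shows that $\dot F_1-\dot F_2$ is a
constant. The coboundary of a scalar at $o$ changes $(\dot F_1,\dot F_2)$ by a
multiple of $(f,f-1)$, and changes nothing else. So we may assume that
$\dot F_1=\dot F_2$, and we call this polynomial $F$.

Let $z$ be a root of $f$ of multiplicity $\mu$. Then $f'$ vanishes at $z$ to order
$\mu-1$. By \eqref{eq_poles} for $i=1$, the polynomial $F$ vanishes at $z$ to
order at least $\mu-1$, and to order at least $\mu$ if $z=0$. The same holds at
the roots of $f-1$, with the extra order at $z=1$. Every root of $f'$ is among
these points. Therefore $x(x-1)f'$ divides $F$. Since $\deg F\leq d$, we conclude
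that $F=0$.
\par\smallskip

\emph{Step 3: the operators do not move.}
Now all $\dot F_i$ vanish, and \eqref{eq_var} gives
$D_i\dot L_i=L_i\dot D_i$. As $D_i$ is coprime to $L_i$ and
$\deg\dot D_i\leq\deg D_i$, there is a scalar $\mu_i$ with
$(\dot D_i,\dot L_i)=\mu_i(D_i,L_i)$. This is the coboundary of a scalar at
$w_0^i$ and $w_1^i$. So $H^1(C^\bullet)=0$.
\par\smallskip

\emph{Step 4: the Euler characteristic.}
The vertex $o$ contributes $1$, and so does each of the four Kronecker modules
with its two vertices and two arrows. The arrows $p_1,p_2$ contribute $-2(d+1)$.
For each $i$, the four arrows $m_i^\epsilon,n_i^\epsilon$ and the four relations
\eqref{rel_m}, \eqref{rel_n} contribute
\[
-2d(d+r_i)-2(d+1)(d+r_i+1)+4d(d+r_i+1)=-2(r_i+1),
\]
and the relation \eqref{rel_p} contributes $d+r_i+1$. By \eqref{eq_r},
\[
\chi(C^\bullet)=5-2(d+1)+\sum_{i=1}^3(d-r_i-1)=d-(r_1+r_2+r_3)=1 .
\]
As $H^0(C^\bullet)=\bk$ and $H^1(C^\bullet)=0$, it follows that
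$H^2(C^\bullet)=0$.
\end{proof}

\begin{cor}\label{cor_spherical}
The object $E_f\in\pvd\Gamma$ is $N$-spherical: $\Hom(E_f,E_f[j])$ is $\bk$ for
$j=0,N$, and zero otherwise.
\end{cor}

\begin{proof}
We use (F3). Only generators between vertices of $Q$ contribute, and only the
terms of $W$ enter the differential. Give weight $0$ to the $22$ arrows $\alpha$
and to the $\rho_r^\vee$. Give weight $1$ to the $\rho_r$, the $\alpha^\vee$ and
the loops. The differential of $\Gamma(Q,W)$ preserves weights, and the generators
of weight $1$ act on $E_f$ by zero. So the complex is a direct sum of two parts.

Since $d\rho_r^\vee=r$, the part of weight $0$ is $C^\bullet$. The part of weight
$1$ lies in degrees $N-2,N-1,N$. Its two maps are given by
$d\alpha^\vee=\partial_\alpha\sum_r\rho_rr$ and by the formula for $d\ell_v$. Under
the trace pairing they are, up to sign, the transposes of $C^1\to C^2$ and
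$C^0\to C^1$. So this part is $(C^\bullet)^*[-N]$, and
Proposition~\ref{prop_exceptional} applies.
\end{proof}

\section{Twists under Verdier quotient}\label{sec_twists}

In the rest of the paper we assume that no vertex of $I$ lies in $Q$ or is joined
to $Q$ by an arrow. For example, one may attach a path $1\to2\to o$ to $Q$ and
take $I=\{1\}$. By (F3),
\begin{equation}\label{eq_orth}
\Hom(V,E_f)=0=\Hom(E_f,V)\qquad(V\in\cV,\ f\in\cB).
\end{equation}
Moreover $E_f\in\per(e\Gamma e)$. Indeed, the standard resolution of $S_v$ only
involves projectives at $v$ and at its neighbours.

By Corollary~\ref{cor_spherical} and (F2), the object $E_f$ defines a spherical
twist $\Tw_f$. This is an autoequivalence of $\per\Gamma$ preserving $\pvd\Gamma$
\cite{ST,AL}. It satisfies $\Tw_fE_f\cong E_f[1-N]$, and there are triangles
\begin{gather}
\bigoplus_j\Hom(E_f,X[j])\otimes E_f[-j]\to X\to\Tw_fX,\label{eq_tw}\\
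\Tw_f^{-1}X\to X\to\bigoplus_j\Hom(X,E_f[j])^*\otimes E_f[j].\label{eq_twinv}
\end{gather}
These triangles show that $\Tw_f^{\pm1}$ preserves $\per(e\Gamma e)$. By
\eqref{eq_orth} it also preserves $\cV$, so it descends to $\pvd(e\Gamma e)$.
Hence $\Tw_f$ is an automorphism of $\sM$.

The first map in \eqref{eq_tw} is the evaluation. So \eqref{eq_equiv} gives
$\gamma\Tw_fX\cong\Tw_{\gamma f}\gamma X$ for every object $X$, and therefore
\begin{equation}\label{eq_conj}
\gamma\Tw_f(x)=\Tw_{\gamma f}(\gamma x)\qquad(x\in\sM,\ \gamma\in G).
\end{equation}

The next lemma recovers $g$ from one value of the functor $\Tw_f^{-1}\Tw_g$.

\begin{lemma}\label{lem_detect}
Let $f\neq g$ be in $\cB$. Let $X_0$ be $S_o$ or $P_o$, and put
$X=\Tw_f^{-1}\Tw_gX_0$. Then, for $h\in\cB$,
\[
\Hom(X,E_h[1-N])\neq0\quad\Longleftrightarrow\quad h=g .
\]
For $X_0=S_o$ the same holds in $\pvd(e\Gamma e)$.
\end{lemma}

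\begin{proof}
Put $Y=\Tw_gX_0$. We have $X_0\in\cD^{\leq0}$. We also have $\Hom(X_0,E_g)=\bk$,
because $E_g$ is one-dimensional at $o$ and no arrow ending at $o$ acts
non-trivially on it. By (F2), the space $\Hom(E_g,X_0[j])$ is zero for $j>N$ and
one-dimensional for $j=N$. The triangle \eqref{eq_tw} now shows that
\[
Y\in\cD^{\leq N-1},\qquad H^{N-1}(Y)\cong E_g .
\]
Consequently
\begin{equation}\label{eq_Y}
\Hom(Y,E_h[j])=0\ \text{ for }j<1-N,\qquad
\Hom(Y,E_h[1-N])=\Hom(E_g,E_h).
\end{equation}

Suppose first that $h=f$. Applying $\Tw_f$ gives
\[
\Hom(X,E_f[1-N])=\Hom(Y,E_f[2-2N])=0 .
\]

Now suppose that $h\neq f$. Consider the triangle $X\to Y\to Z$ from
\eqref{eq_twinv}. By \eqref{eq_Y} and Proposition~\ref{prop_hom}, the object $Z$
is a sum of copies of $E_f[j]$ with $j\geq2-N$. So $\Hom(Z,E_h[1-N])=0$. The space
$\Hom(Z,E_h[2-N])$ is a sum of copies of $\Hom(E_f,E_h)$, and it vanishes too. The
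long exact sequence then gives
\[
\Hom(X,E_h[1-N])\cong\Hom(Y,E_h[1-N])=\Hom(E_g,E_h),
\]
which is non-zero exactly when $h=g$.

Finally, \eqref{eq_orth} implies that passing to the Verdier quotient does not
change morphisms into shifts of $E_h$.
\end{proof}

\section{Components of exchange graphs and stability manifolds}\label{sec_components}

\subsection{The principal component}

The following lemma is the principle used in \cite{Du,No}. We include the short
proof.

\begin{lemma}\label{lem_fixed}
Let $\gamma\in G$.
\begin{enumerate}
\item If $\gamma$ fixes a finite heart, it fixes each of its simples up to
isomorphism. If it fixes a basic silting object, it fixes each indecomposable
summand up to isomorphism.
\item If $\gamma$ fixes a point of $\sM$, it fixes every point in the same
component.
\end{enumerate}
In particular, $G$ fixes the principal component pointwise.
\end{lemma}

\begin{proof}
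(1) The simples of a finite heart form a basis of the Grothendieck group. So do
the summands of a basic silting object, by \cite[Theorem~2.27]{AI}. The functor
$\gamma$ permutes these objects and fixes their classes.

(2) A forward or backward simple tilt is determined by the heart and the simple. A
forward or backward mutation is determined by the silting object and the summand.
So (1) proves the claim for the two graphs.

For stability conditions, let $\sigma$ be fixed by $\gamma$, and let the slicing
of $\tau$ be at distance less than $\frac12$ from that of $\sigma$. Then $\tau$
and $\gamma\tau$ have the same central charge, and their slicings are at distance
less than $1$. They coincide by \cite[Lemma~6.4]{Br}. The fixed locus of $\gamma$
is therefore both open and closed.
\end{proof}

\subsection{The components $C_f$}

For $f\in\cB$ let $C_f\in\pi_0(\sM)$ be the component of $\Tw_f(x_0)$.

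\begin{theorem}\label{thm_main}
We have $\gamma C_f=C_{\gamma f}$ for all $\gamma\in G$ and $f\in\cB$. If
$f\neq g$ and $g\notin\Q[x]$, then $C_f\neq C_g$.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{eq_conj}, since $G$ fixes $x_0$.

Suppose that $f\neq g$ and $C_f=C_g$, and put $\Phi=\Tw_f^{-1}\Tw_g$. Then
$\Phi(x_0)$ lies in the principal component, so it is fixed by $G$ by
Lemma~\ref{lem_fixed}.

If $\sM$ is the silting exchange graph, let $X=\Phi(P_o)$. This is an
indecomposable summand of $\Phi(x_0)$. In the other two cases let $X=\Phi(S_o)$.
This is a simple object of the finite heart $\Phi(\overline\cH_0)$, which is fixed
by $G$. In all cases Lemma~\ref{lem_fixed}(1) gives $\gamma X\cong X$ for every
$\gamma\in G$, in $\per(e\Gamma e)$ or $\pvd(e\Gamma e)$ respectively.

By Lemma~\ref{lem_detect} we have $\Hom(X,E_g[1-N])\neq0$. Applying $\gamma$ and
using \eqref{eq_equiv}, we find that $\Hom(X,E_{\gamma g}[1-N])\neq0$. By
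Lemma~\ref{lem_detect} again, $\gamma g=g$. This holds for all $\gamma$, so
$g\in\Q[x]$.
\end{proof}

\begin{cor}\label{cor_faithful}
The field of moduli of $C_f$ is the field generated by the coefficients of $f$.
Every number field other than $\Q$ is the field of moduli of infinitely many
components of $\sM$, and $G$ acts faithfully on $\pi_0(\sM)$.
\end{cor}

\begin{proof}
If $\gamma f\neq f$, then $f\notin\Q[x]$, and Theorem~\ref{thm_main} gives
$\gamma C_f\neq C_f$. So $f$ and $C_f$ have the same stabilizer. The second claim
follows from Lemma~\ref{lem_fields} and Theorem~\ref{thm_main}. An element of $G$
that fixes all components thus fixes every number field pointwise, and is the
identity.
\end{proof}

\subsection{Applications}

\begin{cor}\label{cor_spurious}
Let $f$ range over the polynomials in $\cB$ that are not in $\Q[x]$.
\begin{enumerate}
\item The $C_f$ are pairwise distinct spurious components of
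$\EG(\pvd(e\Gamma e))$.
\item The twists $\Tw_f$ lie in pairwise distinct cosets of the group of
autoequivalences of $\pvd(e\Gamma e)$ that preserve the principal component of
$\Stab(\pvd(e\Gamma e))$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem_fixed} for $I=\emptyset$, the group $G$ fixes every heart in the
principal component of $\EG(\pvd\Gamma)$. So it fixes the image of such a heart in
the quotient, and any component containing that image. It does not fix $C_f$,
which is therefore spurious. The rest is Theorem~\ref{thm_main}.
\end{proof}

\begin{cor}\label{cor_variety}
There is a smooth projective variety $X$ over $\Q$ with the following property.
For every number field $K\subset\bk$, some exceptional object of $D^b(X_\bk)$ has
stabilizer $\Gal(\bk/K)$, up to isomorphism of objects.
\end{cor}

\begin{proof}
The indecomposable projective $A$-modules form a full exceptional collection. By
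\cite[Theorem~5.8]{Or}, a proper dg category over a field with a full exceptional
collection embeds fully faithfully into the perfect complexes on a smooth
projective variety over that field. So there is such an embedding
$\per A\to\per X$ over $\Q$. Its base change to $\bk$ is fully faithful and
commutes with $G$. The image of $E_f$ is exceptional by
Proposition~\ref{prop_exceptional}. It has the same stabilizer as $f$, by
\eqref{eq_equiv} and Proposition~\ref{prop_hom}. Now apply
Lemma~\ref{lem_fields}, or take $f=x$ if $K=\Q$.
\end{proof}

\end{document}
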